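\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\bC}{\bar C}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varphi}

\title{A 6-Approximation Algorithm for the Matroid Median Problem\\ and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em matroid median} problem asks for a set of facilities, independent in a given matroid, that minimizes the total opening and connection cost. We give a randomized polynomial-time algorithm whose expected cost is at most $6$ times the value of the natural LP relaxation. This improves on the ratio $8$ of Swamy and the ratio $7.081$ of Krishnaswamy, Li and Sandeep. It also improves on the ratio $1+2e\approx 6.44$ recently obtained by Etesami for the special case of data placement. The algorithm opens every facility with probability exactly its LP value. It extends to two-matroid median, and yields $6$-approximations for data placement, mobile facility location, $k$-median forest, and metric uniform minimum-latency facility location.
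\end{abstract}

\section{Introduction}

An instance of {\em matroid median} consists of facilities $\F$ and clients $\D$ in a metric space with distances $c$, opening costs $f_i\ge0$, demands $d_j\ge 0$, and a matroid $M$ on $\F$ given by an oracle. A solution is an independent set $F$ of $M$, and its cost is $\sum_{i\in F}f_i+\sum_{j\in\D}d_j\min_{i\in F}c_{ij}$. With a uniform matroid and no opening costs, this is $k$-median.

Krishnaswamy et al.~\cite{KKNSS} gave a $16$-approximation for the problem. Charikar and Li~\cite{CL} obtained the ratio $9$, and Swamy~\cite{Swamy} the ratio $8$. The best ratio known to us before this work is the $7.081$ of Krishnaswamy, Li and Sandeep~\cite{KLS}, which is stated for instances without opening costs. For data placement, a special case in which $M$ is a partition matroid, Etesami~\cite{Etesami} recently obtained $1+2e\approx6.44$ with opening costs.

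We prove the following.
\begin{itemize}
\item Matroid median has a randomized $6$-approximation algorithm relative to the natural LP, with arbitrary opening costs (Section~\ref{round}). In expectation the opening cost equals that of the LP, and each client pays at most $6$ times its LP connection cost.
\item The same guarantee holds for the two-matroid median problem of~\cite{Swamy}, for which that paper gives the ratio $8$ (Section~\ref{extn}).
\item Four facility-location problems that reduce to these two problems inherit the ratio $6$ (Section~\ref{apps}).
\end{itemize}

The outline of the algorithm comes from~\cite{BRS,Swamy}. We choose well-separated centers as in~\cite{CGTS}, round to a half-integral solution, and then round to an integral one. In~\cite{Swamy}, a client that is not a center is moved to a center at distance up to $4$ times its LP cost, and this accounts for half of the ratio $8$. We do not move clients. A center reserves only a fraction of each nearby facility, and the fraction falls to zero at the boundary of its ball. The unreserved mass is rounded with negative correlation. A client far from all centers is then likely to keep some of its own facilities, and it uses a center only as a fallback.

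Several ingredients are borrowed. Serving a client from its own facilities, with a center as fallback, goes back to Chudak and Shmoys~\cite{CS}, and was used for $k$-median in~\cite{CL}. Our rounding lemma uses the two-coordinate martingale argument for pipage and swap rounding~\cite{CVZ,HO}. Measuring distances through centers in the last rounding step adapts the clustering order of~\cite[Section~3.4]{Swamy}. A taper in the distance is used for a different purpose in~\cite{OAI}.

The natural goal for this LP is the ratio $2$, since its integrality gap is at least $2$ already for $k$-median (see~\cite{LS}). We do not reach that goal: our result places the gap in $[2,6]$. For $k$-median, the ratio $2+\epsilon$ is obtained by LP rounding in~\cite{BGHLWW}, and the preprint~\cite{OAI} gives $1+2/e+\epsilon$. Both open a constant number of extra facilities and then remove them by the reduction of~\cite{LS}. We know of no counterpart of this approach for general matroids.

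\section{An LP relaxation for matroid median}\label{lp}

Let $r$ be the rank function of $M$. For a vector $q$ we write $q(S)=\sum_{e\in S}q_e$, and we write $a^+=\max\{a,0\}$. We use the standard relaxation
\begin{equation}\tag{P}\label{primal}
\min\ \sum_i f_iy_i+\sum_{j,i}d_jc_{ij}x_{ij}\quad\text{s.t.}\quad
\sum_i x_{ij}=1\ \ \forall j,\qquad y(S)\le r(S)\ \ \forall S\subseteq\F,\qquad 0\le x_{ij}\le y_i\ \ \forall i,j.
\end{equation}
It can be solved in polynomial time. Let $(x,y)$ be an optimal solution, let $\OPT$ be its value, and put $\bC_j=\sum_i c_{ij}x_{ij}$.

\section{A 6-approximation algorithm via LP-rounding}\label{round}

\subsection{Overview of the algorithm}

The first stage rounds $2y$ to a collection of {\em tokens}, each standing for half of a facility. Every center receives one or two tokens from the mass it has reserved. The remaining tokens are called {\em free}. The second stage pairs up the tokens and opens one token of each pair. A client with two nearby tokens is served well by the second stage, whether these tokens are free or belong to centers.

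Both stages use the following lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{dep}
Let $\rho$ be a monotone integer-valued submodular function on a finite set $E$, given by an oracle, with $\rho(\emptyset)=0$. Let $\G$ be a partition of $E$ into groups. Let $q\in[0,1]^E$ satisfy $q(A)\le\rho(A)$ for all $A\subseteq E$ and $q(G)\le1$ for all $G\in\G$. In polynomial time one can sample $I\subseteq E$ whose incidence vector satisfies the same inequalities, and such that:
\begin{enumerate}
\item[(i)] $\Pr[e\in I]=q_e$ for all $e$. In particular, $|I\cap G|=1$ whenever $q(G)=1$.
\item[(ii)] Let $A$ be a union of groups, let $G_0$ be a group outside $A$, and let $\psi$ be nonnegative, nonincreasing and convex. If $P$ is Poisson with mean $q(A)$, then
\[
\E\,\psi(|I\cap A|)\le\E\,\psi(P),\qquad
\E\bigl[\psi(|I\cap A|)\,\one(I\cap G_0=\emptyset)\bigr]\le(1-q(G_0))\,\E\,\psi(P).
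\]
\end{enumerate}
\end{lemma}

\subsection{Obtaining a half-integral solution}\label{half}

\paragraph{Step I: Choosing centers.}
Start with $\K=\emptyset$ and scan the clients in nondecreasing order of $\bC_j$. Add $j$ to $\K$ if $c_{jk}>4\bC_j$ for every $k$ already in $\K$. The members of $\K$ are the {\em centers}. Distinct centers $k,k'$ satisfy $c_{kk'}>4\max(\bC_k,\bC_{k'})$. Moreover,
\begin{equation}\label{cover}
\text{every client $j$ has a center $k_0$ with } c_{jk_0}\le4\bC_j \text{ and } \bC_{k_0}\le\bC_j .
\end{equation}
For a center $k$, let $t_k$ be half the distance from $k$ to the nearest other center. If there is no other center, let $t_k$ be any number exceeding $5\max_i c_{ik}$. Then $t_k>2\bC_k$, and the open balls of radius $t_k$ about the centers are disjoint.

\paragraph{Step II: Reserving mass and sampling tokens.}
Define
\[
\vp(z)=\min\bigl\{1,\tfrac54(1-z)^+\bigr\},\qquad \mu_{ik}=\vp(c_{ik}/t_k)\,x_{ik}\quad(i\in\F,\ k\in\K).
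\]
Each facility $i$ has $\mu_{ik}>0$ for at most one center $k$. Its {\em free mass} is $y^0_i=y_i-\sum_k\mu_{ik}\ge0$. Since $\vp(z)\ge(1-z)^+$, we have $\sum_i\mu_{ik}\ge1-\bC_k/t_k\ge\frac12$. Put
\[
\eta_k=2\Bigl(1-\sum_i\mu_{ik}\Bigr)\in[0,1],\qquad p_k=\sum_i\mu_{ik}c_{ik}\le\bC_k .
\]
The {\em core} of $k$ is the half unit of the mass $(\mu_{ik})_i$ that is nearest to $k$; we split the mass of one facility if necessary. The rest is the {\em tail} of $k$, and it has mass $(1-\eta_k)/2$.

For each facility $i$, create a core piece and a tail piece, whose $q$-values are twice the corresponding masses at $i$. Also create two free pieces, each with $q$-value $y^0_i$. Discard pieces of value $0$. The core pieces of a center form one group, its tail pieces form another, and each free piece is a group by itself. For a set $A$ of pieces, let $\F(A)$ be the set of their facilities. Apply Lemma~\ref{dep} with $\rho(A)=2r(\F(A))$. The sampled pieces are the {\em tokens}, and each is located at its facility.

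Every center $k$ gets exactly one core token. With probability $1-\eta_k$ it also gets one tail token and is called {\em full}. Otherwise it is {\em deficient}. If $k$ is the only center, then $\eta_k=0$. The {\em length} of a core or tail token of $k$ is its distance from $k$, which is less than $t_k$. Let $\ell_k$ be the length of the core token of $k$, and let $\Lambda_k$ be half the total length of the tokens of $k$. Define
\[
g(m)=2(1+m)e^{-2m}.
\]
This is $\E(2-P)^+$ for a Poisson variable $P$ of mean $2m$. It is convex and decreasing on $[0,\infty)$.

\begin{lemma}\label{tokens}
Let $k$ be a center.
\begin{enumerate}
\item[(i)] $\E\Lambda_k=p_k$.
\item[(ii)] Let $X$ count the free tokens in a set of facilities whose free mass is at least $m$. Then $\E(2-X)^+\le g(m)$,
\[
\E[(2-X)^+\one(k\text{ deficient})]\le\eta_kg(m),\qquad \Pr[X=0,\ k\text{ deficient}]\le\eta_ke^{-2m}.
\]
\item[(iii)] $\ell_k\le2\bC_k$, and $\E\ell_k\le2\sum_ix_{ik}(1-c_{ik}/t_k)^+c_{ik}$.
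\item[(iv)] $\E(\ell_k-R/2)^+\le0.086R$ for every $R\ge2\bC_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the corresponding parts of Lemma~\ref{dep}. For the other parts we may assume $\bC_k>0$. Let $2\bC_k\le\theta\le t_k$. The weights $x_{ik}(1-c_{ik}/\theta)^+$ are at most $\mu_{ik}$ and sum to at least $\frac12$. The core is the nearest half unit of $(\mu_{ik})_i$, so $\ell_k\le\theta$, and
\[
\E\,\xi(\ell_k)\le2\sum_ix_{ik}(1-c_{ik}/\theta)^+\xi(c_{ik})
\]
for every nonnegative nondecreasing $\xi$. Taking $\theta=2\bC_k$ and $\theta=t_k$ gives (iii). For (iv), take $\theta=\min(t_k,R)$ and $\xi(s)=(s-\theta/2)^+$. Since $(1-u)(u-\frac12)\le(\frac32-\sqrt2)u\le0.086u$ for $u\ge0$, we get $\E\,\xi(\ell_k)\le0.172\,\bC_k\le0.086R$.
\end{proof}

\subsection{Converting the tokens to an integer solution}\label{integer}

\paragraph{Step III: Pairing.}
Pair the two tokens of each full center. The remaining tokens are {\em loose}: they are the free tokens and the core tokens of deficient centers. The {\em anchor} $a(u)$ of a loose token $u$ is its center if $u$ is a core token, and its own location if $u$ is free. Let $\ell(u)$ be the distance from $a(u)$ to $u$, and put
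\[
\key(u,w)=\ell(u)+c_{a(u)a(w)}+\ell(w).
\]
Repeatedly pair the two unpaired loose tokens of smallest key, until at most one remains.

\paragraph{Step IV: Opening facilities.}
Give every token the value $\frac12$. By Step II, $|A|/2\le r(\F(A))$ for every set $A$ of tokens. Apply Lemma~\ref{dep} to the tokens with $\rho(A)=r(\F(A))$. The groups are the pairs and, if there is one, the unpaired token. Open the facilities of the sampled tokens.

The opened facilities are distinct and form an independent set of $M$. Each token is opened with probability $\frac12$, and each pair contains one opened token. Facility $i$ has $2y_i$ tokens in expectation, so it is opened with probability $y_i$.

For the rest of this subsection, fix the tokens. Let $\dist(j)$ be the expectation, over Step IV, of the distance from $j$ to the nearest open facility. Note that $\dist(j)\le c_{jk}+\dist(k)$ for all clients $j,k$.

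\begin{lemma}\label{pair}
Let $u,w$ be distinct loose tokens. Put $A_u=c_{ja(u)}$ and $B_u=A_u+\ell(u)$, and define $A_w,B_w$ likewise. Then
\[
\dist(j)\le\tfrac12\bigl(B_u+\max\{2A_u+B_w,\ 2A_w+B_u\}\bigr).
\]
\end{lemma}

\begin{proof}
By the greedy rule, one of $u,w$ lies in a pair of key at most $\key(u,w)$. Suppose it is $u$. Then the partner of $u$ is within distance $\key(u,w)-\ell(u)\le A_u+B_w$ of $a(u)$, and hence within $2A_u+B_w$ of $j$. The token $u$ itself is within $B_u\le 2A_w+B_u$ of $j$. The case of $w$ is symmetric. So some open facility is always within the stated maximum of $j$. With probability $\frac12$, the token $u$ is open.
\end{proof}

\begin{lemma}\label{bounds}
Let $k$ be a center nearest to $j$, and write $\Delta=c_{jk}$ and $\ell=\ell_k$. Let $s_1\le s_2$ be the distances from $j$ to its two nearest free tokens, and let $s_*$ be the distance from $k$ to its nearest free token. A missing token is at distance $\infty$.
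\begin{enumerate}
\item[(a)] $\dist(j)\le s_1+s_2$.
\item[(b)] If $k$ is full, then $\dist(j)\le\min\{\Delta,(s_1+\Delta)/2\}+\Lambda_k$.
\item[(c)] If $k$ is deficient and $s_1\le\Delta$, then $\dist(j)\le s_1+\Delta+\ell/2$.
\item[(d)] If $k$ is deficient and $k'\ne k$ is a center with $c_{jk'}=B$, then
\[
\dist(j)\le\Delta+\ell/2+\max\{B+\ell/2,\ (\Delta+B+\ell_{k'})/2\}.
\]
\item[(e)] If $k$ is deficient, then $\dist(j)\le\Delta+\ell+\min\{2t_k,s_*\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{pair} for the two free tokens. Part (c) follows from Lemma~\ref{pair} with $u$ the nearest free token and $w$ the core token of $k$.

For (b), the open token of $k$ has expected length $\Lambda_k$, and its distance from $j$ exceeds its length by at most $\Delta$. For the second bound, use the nearest free token instead whenever it is open.

For (d), if $k'$ is deficient, apply Lemma~\ref{pair} with $u,w$ the core tokens of $k,k'$. If $k'$ is full, use the core token of $k$ when it is open, and the open token of $k'$ otherwise. Since $t_{k'}\le(\Delta+B)/2$, this gives $\dist(j)\le(\Delta+\ell+B+t_{k'})/2\le\Delta+\ell/2+B$.

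For (e), it suffices to bound $\dist(k)$. Apply (d) to $k$ itself, with $k'$ its nearest other center. Here $B=2t_k$ and $\ell_{k'}\le t_{k'}\le t_k$, so $\dist(k)\le\ell+2t_k$. Lemma~\ref{pair} for the core token of $k$ and the free token nearest to $k$ gives $\dist(k)\le\ell+s_*$.
\end{proof}

\subsection{Analysis}\label{analysis}

Fix a client $j$. We show that $\E\,\dist(j)\le6\bC_j$, where the expectation is over Step II. If $\bC_j=0$, the center $k_0$ of \eqref{cover} is always full and its tokens are at distance $0$ from $j$. So we may scale distances so that $\bC_j=1$.

Let $k$ be a center nearest to $j$ and put $\Delta=c_{jk}$. By \eqref{cover}, $\Delta\le4$. Let $\Delta_2\ge\Delta$ be the distance from $j$ to the nearest center other than $k$, or $\infty$ if there is none. We drop the subscript $k$ from $t,\eta,p,\ell,\Lambda$. We write $\avg{\cdot}$ for the average over facilities $i$ with weights $x_{ik}$, and we write $z=c_{ik}/t$ and $\vp=\vp(z)$. Thus
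\[
\avg z=\bC_k/t\le\tfrac12,\qquad p=t\avg{z\vp},\qquad \eta=2\avg{1-\vp}.
\]

Call $k$ {\em cheap} if $\bC_k\le1$. If $k$ is not cheap, then $k_0\ne k$. In that case \eqref{cover} and Lemma~\ref{tokens}(iii) give
\begin{equation}\label{notcheap}
\Delta_2\le c_{jk_0}\le4,\qquad \ell_{k_0}\le2,\qquad t\le(\Delta+4)/2 .
\end{equation}
Define
\[
(R,\tau)=\begin{cases}(2,\ \max\{t,2\})&\text{if $k$ is cheap,}\\ ((\Delta+4)/2,\ 2)&\text{otherwise,}\end{cases}
\qquad \pi=\frac{2p}R,\qquad\lambda=\frac{\tau\eta}2 .
\]
In both cases $R\ge2\bC_k$, $\tau\avg z\le1$ and $\pi\le\tau\avg{z\vp}$. Also $\eta\le\lambda=\tau\avg{1-\vp}\le1$. The next inequality says that $\pi$ and $\lambda$ cannot both be large:
\begin{equation}\label{gamma}
\alpha\pi+\beta\lambda\le\Gamma(\alpha,\beta):=\tfrac54(\alpha+\beta)-\tfrac12\sqrt{5\alpha\beta}\qquad\text{for all }\alpha,\beta\ge0 .
\end{equation}
To prove it, it suffices to show $\alpha\vp+\beta(1-\vp)/z\le\Gamma(\alpha,\beta)$ for $z>0$. On $[\frac15,1]$ the left side equals $\frac54(\alpha+\beta)-\frac54\alpha z-\frac{\beta}{4z}$, and the AM--GM inequality applies. Outside this interval, the left side is at most its value at the nearer endpoint.

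Our main estimate bounds the cost of $j$ in terms of the free mass near it. Say that $j$ has an {\em $(m,\bar s)$-supply} if there are weights $0\le w_i\le y_i^0$, supported on facilities with $c_{ij}\le\Delta$, such that $\sum_iw_i\ge m$ and $\sum_iw_ic_{ij}\le\bar s\sum_iw_i$. The zero weights form a $(0,0)$-supply.

\begin{lemma}\label{master}
If $j$ has an $(m,\bar s)$-supply, then
\[
\E\,\dist(j)\le p+0.043R+(2-g(m))\,\bar s+g(m)\frac\Delta2+\lambda e^{-2m}\Bigl(m\Delta+4+\frac R4\Bigr).
\]
\end{lemma}

\begin{proof}
Put $W=2\tau+R/4>\Delta$. We first claim that, whenever $k$ is deficient,
\begin{equation}\label{fallback}
\dist(j)\le\Delta+\ell/2+W+\tfrac12(\ell-R/2)^+ .
\end{equation}
If $k$ is cheap, this follows from Lemma~\ref{bounds}(e). Otherwise apply Lemma~\ref{bounds}(d) with $k'=k_0$. By \eqref{notcheap}, the maximum there is at most $\max\{4+\ell/2,\,3+\Delta/2\}$. Also $3+\Delta/2\le4+R/4$, because $\Delta\le4$. This proves the claim.

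Let $X(s)$ count the free tokens within distance $s$ of $j$. Then $\int_0^L(2-X(s))^+ds=\min(s_1,L)+\min(s_2,L)$. If $k$ is full, Lemma~\ref{bounds}(a),(b) show that $\dist(j)$ is at most $\Lambda$ plus this integral with $L=\Delta/2$. If $k$ is deficient, then $\Lambda=\ell/2$. We then take $L=\Delta$, and use Lemma~\ref{bounds}(a),(c) when $X(\Delta)\ge1$ and \eqref{fallback} when $X(\Delta)=0$. In all cases,
\begin{align*}
\dist(j)\le{}&\Lambda+\tfrac12(\ell-R/2)^++\int_0^{\Delta/2}(2-X(s))^+ds\\
&+\one(k\text{ deficient})\Bigl(\int_{\Delta/2}^{\Delta}(2-X(s))^+ds+(W-\Delta)\,\one(X(\Delta)=0)\Bigr).
\end{align*}
Let $m(s)=\min\{m,\sum_{i:c_{ij}\le s}w_i\}$, so that $m(\Delta)=m$. Taking expectations with Lemma~\ref{tokens} gives
\[
\E\,\dist(j)\le p+0.043R+\int_0^{\Delta/2}g(m(s))\,ds+\eta\int_{\Delta/2}^{\Delta}g(m(s))\,ds+\eta e^{-2m}(W-\Delta).
\]
Suppose $m>0$. Convexity gives $0\le g(m(s))-g(m)\le(2-g(m))(1-m(s)/m)$. The integral of $1-m(s)/m$ over $[0,\Delta]$ is the mean distance from $j$ of the nearest $m$ units of $w$, which is at most $\bar s$. So the two integral terms sum to at most $(2-g(m))\bar s+g(m)(1+\eta)\Delta/2$. This is also true if $m=0$. Finally,
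\[
\eta g(m)\Delta/2+\eta e^{-2m}(W-\Delta)=e^{-2m}\bigl(\eta(m\Delta+R/4)+4\lambda\bigr),
\]
and $\eta\le\lambda$.
\end{proof}

We construct supplies using two observations. First, if $s=c_{ij}\le\Delta$ and $k'\ne k$ is a center, then $t_{k'}\le(\Delta+c_{jk'})/2\le c_{jk'}$, and so
\begin{equation}\label{other}
c_{ik'}/t_{k'}\ \ge\ (c_{jk'}-s)/c_{jk'}\ \ge\ 1-s/\Delta_2 .
\end{equation}
Second, multiplying nonnegative weights by a nonnegative nonincreasing function of $c_{ij}$ does not increase their mean distance from $j$. This is Chebyshev's sum inequality.

The next three lemmas cover all cases.

\begin{lemma}\label{case1}
If $k$ is cheap and $\Delta_2\ge\frac54\Delta$, then $\E\,\dist(j)<6$.
\end{lemma}

\begin{proof}
Here $R=2$ and $\pi=p\le1$. If $\Delta\le1+p$, then Lemma~\ref{master} with $m=0$ and \eqref{gamma} give
\[
\E\,\dist(j)\le1.086+2p+\tfrac92\lambda\le1.086+\Gamma(2,\tfrac92)<5.86 .
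\]
So assume $v:=\Delta-1-p>0$. Then $v\le3$.

\emph{A supply.} Remove from $(x_{ij})_i$ all mass at distance more than $\Delta$ from $j$. At each other facility $i$, remove the amount $\min(x_{ij},\mu_{ik})$. Let $x'$ be what remains, and put $m'=\sum_ix'_i$ and $c'=\sum_ix_i'c_{ij}\le1$. Removed mass of the first kind has $\Delta\le c_{ij}$, and removed mass of the second kind has $\Delta\le c_{ij}+c_{ik}$. Hence $\Delta(1-m')\le1-c'+p$, that is, $m'\ge(v+c')/\Delta$.

By \eqref{other}, a center other than $k$ reserves at most a fraction $\frac54c_{ij}/\Delta_2\le c_{ij}/\Delta$ of a facility $i$ in the support of $x'$. Therefore $w_i=x_i'(1-c_{ij}/\Delta)$ is at most $y_i^0$. These weights have total $m'-c'/\Delta\ge v/\Delta$. Their mean distance is at most $c'/m'\le\Delta c'/(v+c')\le\Delta/(1+v)$. So $j$ has an $(m,\bar s)$-supply with
\[
m=v/\Delta\le\tfrac34,\qquad \bar s=\Delta/(1+v)\ge1 .
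\]

\emph{Two estimates.} Write $g(m)=2-2m+\gamma$. Since $g$ is convex, $g'(0)=-2$ and $g(\frac34)<\frac{25}{32}$, we have $0\le\gamma\le\frac38m$. Also $\Delta/2-\bar s\le\Delta/4$. Thus
\begin{equation}\label{est1}
(2-g(m))\bar s+g(m)\frac\Delta2=\frac{2v}{1+v}+1+p+\gamma\Bigl(\frac\Delta2-\bar s\Bigr)
\le\frac{2v}{1+v}+1+p+\frac{3v}{32}\le1+p+\frac{19}8\cdot\frac v{1+v}.
\end{equation}
The second estimate is
\begin{equation}\label{est2}
(1+v)e^{-2m}\bigl(v+\tfrac92\bigr)\le\tfrac92+\tfrac32v .
\end{equation}
To prove it, note that $\Delta\le\min\{v+2,4\}$. If $v\le2$, put $u=v/(v+2)\le\min\{m,\frac12\}$. The function $(1+v)e^{-2u}=\exp(\frac23u^3+\frac25u^5+\cdots)$ is convex in $u$, and it equals $1$ at $u=0$ and $3/e$ at $u=\frac12$. So it is at most $1+0.21u$. Since $0.21u(v+\frac92)\le v/2$, we get \eqref{est2}. If $v\ge2$, then $(1+v)e^{-2m}\le(1+v)e^{-v/2}\le3/e$, and $(3/e-1)(v+\frac92)\le v/2$. This again gives \eqref{est2}.

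\emph{Conclusion.} Lemma~\ref{master}, \eqref{est1} and \eqref{est2} give
\[
\E\,\dist(j)\le1.086+2p+\frac1{1+v}\cdot\frac92\lambda+\frac v{1+v}\Bigl(\frac{19}8+\frac32\lambda\Bigr).
\]
The right side is affine in $v/(1+v)\in[0,\frac34]$. By \eqref{gamma}, it is therefore at most
\[
1.086+\max\bigl\{\Gamma(2,\tfrac92),\ \tfrac{57}{32}+\Gamma(2,\tfrac94)\bigr\}\le1.086+\max\{4.771,\,4.723\}<6 .\qedhere
\]
\end{proof}

\begin{lemma}\label{case2}
Suppose that $k$ is not cheap or that $\Delta_2<\frac54\Delta$. If $\Delta\le2$, then $\E\,\dist(j)\le\Delta+4\le6$.
\end{lemma}

\begin{proof}
There is a center $k'\ne k$ whose distance $B$ from $j$ satisfies $B\le4$ and $B+\ell_{k'}\le6$. Indeed, if $k$ is not cheap, take $k'=k_0$. Otherwise take the second-nearest center, for which $B<\frac52$ and $\ell_{k'}\le(\Delta+B)/2<\frac94$. In particular $t\le(\Delta+B)/2\le3$.

By Lemma~\ref{bounds}(d),(e), a deficient $k$ gives $\dist(j)\le\Delta+\ell+\min\{4,s_*\}$. Together with Lemma~\ref{bounds}(b), this yields $\E\,\dist(j)\le\Delta+Q$, where
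\[
Q=p+\E\bigl[\one(k\text{ deficient})\bigl(\ell/2+\min\{4,s_*\}\bigr)\bigr].
\]
We show that $Q\le4$. Since $z\vp\le\frac5{16}$, we have $p\le\frac{15}{16}$. Also $\ell\le3$. So if $\eta\le0.55$, then $Q\le\frac{15}{16}+5.5\eta<4$.

Now let $\eta>0.55$. We use the mass that $k$ itself left unreserved. A facility with $z<1$ has free mass at least $(1-\vp)x_{ik}$. Let $H(s)$ be the sum of these amounts over the facilities with $z<1$ and $c_{ik}\le s$. Then $H(s)\le\eta/2$. Lemma~\ref{tokens}(ii) and convexity give
\[
\Pr[k\text{ deficient},\ s_*>s]\le\eta e^{-2H(s)}\le\eta-2(1-e^{-\eta})H(s)\le\eta-0.8H(s).
\]
Integrate over $s\in[0,4]$, bound $\E\ell$ by Lemma~\ref{tokens}(iii), and use $t\le3$. The result is
\[
Q\le\bigl\langle\,3z\vp+3z(1-z)^++8(1-\vp)-0.8(1-\vp)(4-3z)\one(z<1)\,\bigr\rangle .
\]
The expression being averaged is at most $8z$. For $z\le\frac15$ it is at most $6z$, and for $z\ge1$ it equals $8$. For $\frac15<z<1$ it equals $8z-(3.75z^2-4.15z+1.2)$, and this quadratic has negative discriminant. Hence $Q\le8\avg z\le4$.
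\end{proof}

\begin{lemma}\label{case3}
Suppose that $k$ is not cheap or that $\Delta_2<\frac54\Delta$. If $\Delta\ge2$, then $\E\,\dist(j)<6$.
\end{lemma}

\begin{proof}
Let $T\ge(\Delta+\Delta_2)/2$, so that $T\ge t$ and $T\ge\Delta$. Consider a facility $i$ with $s=c_{ij}\le\Delta$. Every center $k'$ satisfies $c_{ik'}/t_{k'}\ge(\Delta-s)/T$. This follows from the triangle inequality if $k'=k$, and from \eqref{other} otherwise. Hence $y^0_i\ge\omega(c_{ij})x_{ij}$ for all $i$, where
\[
\omega(s)=\Bigl(\frac{5(\Delta-s)}{4T}-\frac14\Bigr)^+ .
\]
The function $\omega$ is convex and nonincreasing, and it vanishes for $s>\Delta$. By Jensen's and Chebyshev's inequalities, $j$ has an $(\omega(1),1)$-supply.

Suppose first that $k$ is cheap and $\Delta\ge\frac{16}5$. Take $T=\frac98\Delta$. Then $\omega(1)\ge\frac12$. Lemma~\ref{master} with $m=\frac12$, together with $\Delta\le4$ and \eqref{gamma}, gives
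\[
\E\,\dist(j)\le2.086+3/e+\Gamma(1,6.5/e)<5.71 .
\]

In the remaining cases we may take $T=(\Delta+4)/2$, and then $R\le T$. For $d\in[2,4]$, define
\[
T_d=\frac{d+4}2,\qquad m_d=\frac94-\frac{25}{2d+8},\qquad g_d=g(m_d),\qquad G_d=e^{-2m_d}\Bigl(m_dd+4+\frac{T_d}4\Bigr).
\]
We have $\omega(1)=m_\Delta$. So Lemma~\ref{master} gives $\E\,\dist(j)\le A(\Delta)$, where
\begin{align}
A(d)&=2+0.043T_d+g_d\Bigl(\frac d2-1\Bigr)+\frac{T_d}2\pi+G_d\lambda\label{A1}\\
&=2+\Bigl(0.043+\frac\pi2\Bigr)T_d+g_d\Bigl(\frac{1+\lambda}2d-1\Bigr)+\lambda e^{-2m_d}\Bigl(\frac92-\frac78d\Bigr).\label{A2}
\end{align}
Here $\pi$ and $\lambda$ are held fixed as $d$ varies. From \eqref{A1} and \eqref{gamma} we obtain the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$d$&$m_d$&$g_d$ (rounded)&$G_d\le$&$\frac{T_d}2\pi+G_d\lambda\le$&$A(d)\le$\\\hline
$2$&$1/6$&$1.6719$&$3.643$&$3.816$&$5.945$\\
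$5/2$&$17/52$&$1.3801$&$2.928$&$3.253$&$5.738$\\
$4$&$11/16$&$0.8533$&$1.960$&$2.737$&$5.763$\\\hline
\end{tabular}
\end{center}

It remains to interpolate. Since $m_d$ is concave and increasing, $g_d$ and $e^{-2m_d}$ are convex and decreasing in $d$. Their coefficients in \eqref{A2} are nonnegative. So on an interval $[d',d'']$, replacing them by their chords gives an upper bound on $A$ that agrees with $A$ at both endpoints.

After this replacement, the last term of \eqref{A2} is a product of two nonincreasing affine functions, so it is convex. The term before it is the product of the chord of $g_d$ and an affine function with slope in $[0,1]$. Such a product exceeds its own chord by at most $(g_{d'}-g_{d''})(d''-d')/4$. Therefore $A\le5.945+0.037<6$ on $[2,\frac52]$, and $A\le5.763+0.198<6$ on $[\frac52,4]$.
\end{proof}

\begin{theorem}\label{main}
Steps I--IV run in polynomial time and always return an independent set of $M$. Each facility $i$ is opened with probability $y_i$, and each client $j$ is at expected distance at most $6\bC_j$ from the nearest open facility. The expected total cost is therefore at most $6\cdot\OPT$.
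\end{theorem}

\begin{proof}
Feasibility and the opening probabilities were established in Section~\ref{integer}. The bound for each client follows from Lemmas~\ref{case1}, \ref{case2} and~\ref{case3}.
\end{proof}

\begin{remark}
The algorithm is Lagrangian-multiplier preserving in expectation: $6$ times the expected opening cost plus the expected connection cost is at most $6\cdot\OPT$. By Markov's inequality, the best of $O(\epsilon^{-1}\log(1/\delta))$ runs costs at most $(6+\epsilon)\OPT$ with probability at least $1-\delta$, for $0<\epsilon\le1$.
\end{remark}

\begin{remark}\label{infinite}
Infinite distances may be allowed, provided that \eqref{primal} has finite value. Carry out Steps I and III, and define the radii $t_k$, separately in each class of points at finite mutual distance. The analysis of a client involves only its own class, so it is unchanged.
\end{remark}

\section{Extension to two matroids}\label{extn}

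In {\em two-matroid median}~\cite{Swamy}, the facilities are partitioned as $\F_1\cup\F_2$, and only those in $\F_1$ can serve clients. The open set $F$ must be independent in $M$, and $F\cap\F_2$ must be independent in a second matroid on $\F_2$, with rank function $r_2$. There are also integer lower and upper bounds on $|F\cap\F_1|$, $|F\cap\F_2|$ and $|F|$. The relaxation adds to \eqref{primal} the constraints $y(S)\le r_2(S)$ for $S\subseteq\F_2$, together with the corresponding bounds on $y(\F_1)$, $y(\F_2)$ and $y(\F)$.

We need a version of Lemma~\ref{dep} with these extra constraints. It is also proved in Appendix~\ref{app}.

\begin{lemma}\label{dep2}
In Lemma~\ref{dep}, let $E=E_1\cup E_2$ be a partition, and let $\G$ partition $E_1$ only. Suppose that $q$ also satisfies $q(A)\le\rho_2(A)$ for all $A\subseteq E_2$, where $\rho_2$ is a second function of the same kind as $\rho$. Suppose that it also satisfies integer lower and upper bounds on $q(E_1)$, $q(E_2)$ and $q(E)$. Then the conclusion of Lemma~\ref{dep} holds, and $I$ satisfies these additional constraints.
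\end{lemma}

\begin{theorem}\label{two}
Two-matroid median has a randomized polynomial-time algorithm with expected cost at most $6$ times the value of its relaxation.
\end{theorem}

\begin{proof}
Run Steps I--IV with Lemma~\ref{dep2} in place of Lemma~\ref{dep}. A facility $i\in\F_2$ gets two pieces of value $y_i$. These pieces and their tokens belong to no group and are never paired. In Step II use $2r$, $2r_2$ and twice the cardinality bounds. Giving each token the value $\frac12$ then satisfies the original constraints, which we use in Step IV. The output is feasible, and each facility $i$ is opened with probability $y_i$. The analysis of connection costs involves only $\F_1$ and applies without change.
\end{proof}

\section{Applications}\label{apps}

Swamy~\cite[Section~5]{Swamy} gives approximation-preserving reductions from the four problems below to matroid median or two-matroid median. We refer to that paper for the definitions. With Theorems~\ref{main} and~\ref{two} and Remark~\ref{infinite}, these reductions give a randomized $6$-approximation algorithm for each problem.

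\begin{center}
\begin{tabular}{|l|l|l|}\hline
{\bf Problem}&{\bf Reduces to}&{\bf Earlier ratio}\\\hline
Data placement&matroid median&$1+2e$~\cite{Etesami}\\
Mobile facility location, general movement costs&matroid median&$8$~\cite{Swamy}\\
$k$-median forest, non-uniform metrics&two-matroid median&$8$~\cite{Swamy}\\
Metric uniform minimum-latency facility location&matroid median&$8$~\cite{Swamy}\\\hline
\end{tabular}
\end{center}

The table lists ratios that are stated in the literature for these problems with opening or movement costs. The new ratio is also below the constants of~\cite{KLS} and~\cite{Etesami}, so the improvement does not depend on how far those methods extend.

\appendix
\section{Proof of the rounding lemmas}\label{app}

We prove Lemma~\ref{dep2}. Lemma~\ref{dep} is the case with $E_2=\emptyset$ and vacuous cardinality bounds. Let $\mathcal Q\subseteq[0,1]^E$ be the polytope defined by all the constraints. We move $q$ within $\mathcal Q$ until it is integral.

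\paragraph{A direction.}
Suppose that $q$ has a fractional coordinate. The sets $A$ with $q(A)=\rho(A)$ are closed under union and intersection. So their incidence vectors are spanned by those of a maximal chain of such sets (see~\cite{Schrijver}). Append $E$ to the chain if a bound on $q(E)$ is tight. The successive differences of the chain are the {\em left classes}. The elements outside the largest set of the chain form one more left class, which we call {\em slack}.

Partition $E_2$ in the same way, using $\rho_2$ and the bounds on $q(E_2)$. Its parts are {\em right classes}. The other right classes are the groups $G$ with $q(G)=1$, and the union $N$ of all remaining groups. The class $N$ is slack unless a bound on $q(E_1)$ is tight.

Every class that is not slack has an integer $q$-sum. So it cannot contain exactly one fractional element. Form a bipartite multigraph on the classes, in which each fractional element is an edge joining its left class to its right class. Only slack classes can have degree one. Hence the graph contains a simple cycle, or a simple path whose two ends are slack. Let $\delta$ be alternately $+1$ and $-1$ on this cycle or path, and $0$ elsewhere.

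The vector $\delta$ sums to zero on every class that is not slack. So moving along $\pm\delta$ preserves all tight constraints. Moreover, at most two edges of the cycle or path meet $N$, and if there are two, they have opposite signs. Thus the move changes at most two of the group totals $q(G)$. If it changes two, it changes them by opposite amounts.

\paragraph{The process.}
Let $\epsilon_+,\epsilon_->0$ be maximal such that $q+\epsilon_+\delta$ and $q-\epsilon_-\delta$ lie in $\mathcal Q$. Move to the first point with probability $\epsilon_-/(\epsilon_++\epsilon_-)$, and to the second otherwise. The dimension of the smallest face containing $q$ drops. So after at most $|E|$ moves, $q$ is the incidence vector of a set $I$. The chains and the step lengths can be computed in polynomial time by submodular function minimization~\cite{Schrijver}. Each move preserves the expectation of $q$, which proves (i).

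\paragraph{The correlation bounds.}
For a collection $\mathcal H\subseteq\G$ of groups, let $\Psi(\mathcal H)=\psi(n)\,\one(G_0\notin\mathcal H)$, where $n$ is the number of groups of $\mathcal H$ contained in $A$. The function $\Psi$ is supermodular. For two groups in $A$ this follows from the convexity of $\psi$. For $G_0$ and a group in $A$ it follows because $\psi$ is nonincreasing.

Let $\bar\Psi(q)$ be the expectation of $\Psi$ when each group $G$ is included independently with probability $q(G)$. This is multilinear in the group totals, and its mixed second derivatives are nonnegative. It is therefore concave along each of our directions, and its expectation never increases during the process. At the end it equals $\psi(|I\cap A|)\,\one(I\cap G_0=\emptyset)$.

At the start it equals $(1-q(G_0))\,\E\,\psi(S)$, where $S$ is a sum of independent Bernoulli variables with total mean $q(A)$. A Bernoulli variable is dominated in the convex order by a Poisson variable of the same mean, and this order is preserved by independent sums. Hence $\E\,\psi(S)\le\E\,\psi(P)$. This proves the second inequality of (ii). The first follows in the same way, omitting the indicator.\hfill$\square$

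\begin{thebibliography}{99}

\bibitem{BRS} I.~Baev, R.~Rajaraman, and C.~Swamy. Approximation algorithms for data placement problems. {\em SIAM J. Comput.}, 38(4), 2008.

\bibitem{BGHLWW} J.~Byrka, Y.~Guo, Y.~Hu, S.~Li, C.~Wan, and Z.~Wang. $k$-clustering via iterative randomized rounding. arXiv:2604.06046, 2026.

\bibitem{CGTS} M.~Charikar, S.~Guha, \'E.~Tardos, and D.~Shmoys. A constant-factor approximation algorithm for the $k$-median problem. {\em J. Comput. Syst. Sci.}, 65(1), 2002.

\bibitem{CL} M.~Charikar and S.~Li. A dependent LP-rounding approach for the $k$-median problem. In {\em Proc. ICALP}, 2012.

\bibitem{CVZ} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Dependent randomized rounding for matroid polytopes and applications. arXiv:0909.4348, 2009.

\bibitem{CS} F.~Chudak and D.~Shmoys. Improved approximation algorithms for the uncapacitated facility location problem. {\em SIAM J. Comput.}, 33(1), 2003.

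\bibitem{Etesami} S.~R.~Etesami. An improved $(1+2e)$-approximation algorithm for metric data placement. arXiv:2611.13224, 2026.

\bibitem{HO} N.~Harvey and N.~Olver. Pipage rounding, pessimistic estimators and matrix concentration. In {\em Proc. SODA}, 2014.

\bibitem{KKNSS} R.~Krishnaswamy, A.~Kumar, V.~Nagarajan, Y.~Sabharwal, and B.~Saha. The matroid median problem. In {\em Proc. SODA}, 2011.

\bibitem{KLS} R.~Krishnaswamy, S.~Li, and S.~Sandeep. Constant approximation for $k$-median and $k$-means with outliers via iterative rounding. In {\em Proc. STOC}, 2018.

\bibitem{LS} S.~Li and O.~Svensson. Approximating $k$-median via pseudo-approximation. {\em SIAM J. Comput.}, 45(2), 2016.

\bibitem{OAI} OpenAI. The approximation threshold for metric $k$-median. Preprint, September 2026.

\bibitem{Schrijver} A.~Schrijver. {\em Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

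\bibitem{Swamy} C.~Swamy. Improved approximation algorithms for matroid and knapsack median problems and applications. {\em ACM Trans. Algorithms}, 12(4), 2016. arXiv:1310.7834.

\end{thebibliography}
\end{document}
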